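\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Prj}{\mathbf{P}}
\newcommand{\XD}{X_\Delta(N)}
\newcommand{\GD}{\Gamma_\Delta(N)}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\dl}{\langle\ell\rangle}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\hd}[1]{\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}

\begin{document}
\title{The Automorphisms and Isomorphisms of the Curves $X_\Delta(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\XD$ run through the modular curves of genus $\ge 2$ that lie between $X_1(N)$ and $X_0(N)$, for all $N$. Kenku and Momose, Elkies and Harrison showed that $X_0(N)$ has an automorphism not induced by a matrix only for $N=37$, $63$ and $108$.

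We determine every case in which an isomorphism between two curves $\XD$, of equal or different levels, is not induced by a matrix. Exactly five of the curves have such an automorphism, among them a new example of level $63$ and genus $9$. Exactly one pair of distinct curves admits such an isomorphism: $X_0(72)$ is isomorphic to a curve of level $48$.
\end{abstract}
\maketitle

\section{Introduction}

Let $N$ be a positive integer and $\Delta$ a subgroup of $(\Z/N\Z)^*$ containing $-1$. The matrices $\sm abcd\in\Gamma_0(N)$ with $d\in\Delta$ form a group $\GD$, and the quotient of the extended upper half-plane by this group is the intermediate modular curve $\XD$. The family contains $X_0(N)$ and $X_1(N)$ and, after a change of variable, $X(N)$.

We call a non-constant holomorphic map between two of these curves \emph{modular} if it is induced by an element of $SL_2(\R)$, and \emph{exceptional} otherwise. Thus the modular automorphisms are those coming from the normaliser of $\GD$. In genus $\ge2$ one may ask which of the curves have exceptional automorphisms, and which of them are isomorphic to each other.

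For $X_0(N)$ the first question was answered by Ogg \cite{Ogg77} for square-free $N$. Kenku and Momose \cite{KM88} treated general $N$, Elkies \cite{Elk90} settled the level $63$ that they left open, and Harrison \cite{Har11} corrected their work at level $108$. The combined result, which we shall use, is the following.
\smallskip

\noindent(+) \emph{If $X_0(N)$ has genus $\ge2$, its modular automorphisms form the whole automorphism group unless $N=37$, $63$ or $108$, when they form a subgroup of index $2$.}
\smallskip

For general $\Delta$, an unpublished manuscript of Momose claimed that $X_0(37)$ is the only exception of square-free level. Jeon, Kim and Schweizer \cite[Lemma 4.2]{JKS20} found another, the triple cover $X_{\Delta_{37}}(37)$ of $X_0(37)$, where $\Delta_{37}$ is the group of cubes. The curves $X(N)$ are treated in \cite{BKX13}. Dose, Lido and Mercuri \cite{DLM22,DLM26} exclude exceptional automorphisms for Cartan curves of large level and for all modular curves of prime level $>311$, and give a sufficient criterion at arbitrary level. The closest work on the second question is that of Ad\v zaga, P\u adurariu and Saia \cite{APS26}, who list the isomorphisms over $\Q$ between Atkin--Lehner quotients of $X_0(N)$ for square-free $N$.
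\medskip

We answer both questions, over $\C$, for all $N$ and $\Delta$. Put
$$\Delta_{63}=\{d \bmod 63: (\tfrac d3)=(\tfrac d7)\},\qquad \Delta_{48}=\{d\bmod 48: d\equiv\pm1 \bmod 12\}.$$
Theorem \ref{main} says that, in genus $\ge 2$,
\begin{itemize}
\item the curves with exceptional automorphisms are $X_0(37)$, $X_{\Delta_{37}}(37)$, $X_0(63)$, $X_{\Delta_{63}}(63)$ and $X_0(108)$;
\item the only two distinct curves joined by an exceptional isomorphism are $X_0(72)$ and $X_{\Delta_{48}}(48)$.
\end{itemize}
The example $X_{\Delta_{63}}(63)$ and the exceptional isomorphism both appear to be new. Corollary \ref{classes} then lists all coincidences among the curves $\XD$.

In the second section we prove a rigidity criterion. Comparing the Hecke correspondence $T_\ell$ with its transform, after separating off the forms with complex multiplication, is the method of \cite{KM88}. The commutation rule for the square of Frobenius that we need is proved for endomorphisms in \cite[\S2]{DLM26}. Where these papers go on to use gonality, we use the self-intersection of $T_\ell$. Ihara's comparison of point counts \cite{Iha81} shows that this is negative once the genus exceeds $(\ell+1)(\ell+2)/2$.

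In the third section we reduce to levels that are square-free or at most $192$, and in the fourth we go through these. The fifth contains the two constructions and the final statement. Besides (+) and standard theory, the proof uses some numerical data: genera, and a few facts on newforms of small level from \cite{LMFDB}. These are stated where they are needed.

\section{Isomorphisms of $\XD$: Generalities}

\hd{Notation:}

The letters $X,X',Y,Z,Z'$ denote intermediate modular curves. We write $g(X)$ for the genus and $g_0(N)$ for $g(X_0(N))$. The largest integer whose square divides $N$ is $h(N)$. We identify the space $\Omega(X)$ of holomorphic differentials on $X=\XD$ with $S_2(\GD)$. A newform \emph{occurs on} $X$ if its level divides $N$ and its character is trivial on $\Delta$. The part of $\Omega(X)$ belonging to a set of such newforms $f$ is the span of those $f(dz)$ that have level dividing $N$. We abbreviate complex multiplication to CM. For a prime $\ell\nmid N$ we define the following.
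\begin{itemize}
\item $V^0(N)$ is the non-CM part of $\Omega(X_0(N))$, and $v(N)$ is its dimension.
\item $V_\ell(X)$ is the part of $\Omega(X)$ belonging to the newforms that have no CM, or have CM by a field in which $\ell$ is inert.
\item $\Sigma_\ell(X)=\sum|a|^2$, summed over the $g(X)$ eigenvalues $a$ of $T_\ell$ on $\Omega(X)$.
\item $\tau(\ell)=(\ell+1)(\ell+2)/2$.
\end{itemize}

For $V\subset\Omega(X)$ of dimension $\ge2$, let $F(V)\subset\C(X)$ be the field generated by all $\omega/\omega'$ and $d(\omega/\omega')/\omega''$ with $\omega,\omega',\omega''\in V\setminus\{0\}$. We say that $V$ \emph{generates} if $F(V)=\C(X)$. The elements of $V$ are holomorphic differentials of $F(V)$, so this field has genus $\ge\dim V$. By the Hurwitz formula $V$ generates if $2\dim V-1>g(X)$. In particular $\Omega(X)$ generates when $g(X)\ge2$.

A non-constant map $\phi:X\to Y$ scales the metric inherited from the upper half-plane by a factor $r_\phi(z)$, which is defined and continuous off a discrete set. If $r_\phi$ is constant, then comparing curvatures gives $r_\phi=1$. Then $\phi$ is induced by an element of $SL_2(\R)$ locally, and so globally by analytic continuation. Hence $\phi$ is modular if and only if $r_\phi$ is constant. In particular, composing with the natural projections neither creates nor destroys modularity.

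\hd{Standard facts:}

\noindent(A) The $\lambda$-adic Tate module of the Jacobian of $X$, tensored with $\overline\Q_\lambda$, is a sum of two-dimensional representations $\rho_f$, for the newforms $f$ occurring on $X$. If $f$ has no CM, then $\rho_f$ is irreducible on every open subgroup. If $f$ has CM by $K$, its abelian variety is geometrically isogenous to a power of an elliptic curve with CM by $K$. So a homomorphism of Jacobians over $\overline\Q$ can have a non-zero component $\rho_f\to\rho_{f'}$ only if $f$ and $f'$ have CM by the same field, or have no CM and are twists of each other. In the second case the component is an isomorphism from a twist of $\rho_f$ onto $\rho_{f'}$. See \cite{Rib77,Rib80,Shi71}.
\smallskip

\noindent(B) The newforms with CM by $K$ come from the Hecke characters of $K$ of type $(1,0)$ \cite[\S3]{Rib77}. For conductor $\ff$, the level is $|d_K|\,\mathrm N\ff$ and the character is $\chi_K$ times a character modulo $\ff\cap\Z$. There are $h_K\,\#(\mathcal O_K/\ff)^*/\#\mathcal O_K^*$ such Hecke characters modulo $\ff$ if the units of $K$ are distinct modulo $\ff$, and none otherwise. This gives:
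\begin{enumerate}
\item[(B1)] No CM newform has level dividing one of $13$, $16$, $17$, $18$, $19$, $22$, $25$, $37$. Exactly one has level dividing $27$, and exactly one has level dividing $32$.
\item[(B2)] The character is trivial for $K=\Q(\sqrt{-3})$ and level dividing $216$ (here $\ff\mid6$), and for $K=\Q(i)$ and level dividing $64$ (here $\ff\mid4$). It is defined modulo $12$ for $K=\Q(\sqrt{-3})$ and level dividing $48$.
\item[(B3)] For $K=\Q(\sqrt{-7})$ and level dividing $63$ the character is $(\frac\cdot3)(\frac\cdot7)$. For $K=\Q(i)$ there are just two newforms of level dividing $108$, both of level $36$. In both cases $\ff=(3)$.
\item[(B4)] If the character is trivial, no prime divides the level exactly once, and $32$ divides it when $d_K$ is even. There is one such newform at each of the levels $27,36,108,144$ (for $\Q(\sqrt{-3})$), $32,64$ (for $\Q(i)$) and $49$. There is none at $72$ or $128$.
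\end{enumerate}

\noindent(C) Let $f$ be a newform with trivial character and level dividing $L$, and let $\psi$ have conductor exponent $c$ at $p$. If $p^{2c}\nmid L$, the newform $f\otimes\psi$ has level exponent $2c$ at $p$ \cite[\S3]{AL78}. So if $f\otimes\psi$ also has level dividing $L$, the conductor of $\psi$ divides $h(L)$. Characters modulo $24$ have trivial square. Taking for $L$ the least common multiple of the levels, we deduce from (A) that an isomorphism $u:\XD\to X_{\Delta'}(N')$ satisfies
\begin{equation}\label{V0}
u^*V^0(N')=V^0(N)\qquad\text{if $h(N)$ and $h(N')$ divide $24$.}
\end{equation}

\noindent(D) If $h=h(N)$ divides $24$, the normaliser of $\Gamma_0(N)$ is conjugate under $z\mapsto hz$ to the extension of $\Gamma_0(N/h^2)$ by all its Atkin--Lehner involutions \cite[\S3]{CN79}. So the modular automorphisms are transitive on the cusps of $X_0(N)$, and the stabiliser of $\infty$ among them is generated by $z\mapsto z+1/h$.

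\hd{Rigidity:}

\begin{lemma}\label{rigid}
Let $\ell$ be a prime dividing neither the level of $X$ nor that of $Y$. Suppose that $g(Y)\ge2$, that $V_\ell(Y)$ generates, and that $\Sigma_\ell(Y)>(\ell+1)^2$. Then every non-constant map $\phi:X\to Y$ is modular.
\end{lemma}

\begin{proof}
We use the models over $\Q$ coming from elliptic curves with a point of order $N$. There are only finitely many $\phi$, so they are defined over $\overline\Q$. Take $\lambda\neq\ell$ and a Frobenius element $\sigma$ at $\ell$. On each $\rho_f$ it has trace $T_\ell$ and determinant $\ell\dl$ \cite[\S9.5]{DS05}. Put $\pi=\dl^{-1}\sigma^2$, so that $T_\ell=\sigma(1+\ell\pi^{-1})$ on Tate modules.

On $\rho_f$ we have $\pi=\ell\sigma^2/\det\sigma$. This is unchanged by twisting, and is the scalar $-\ell$ if $f$ has CM by a field in which $\ell$ is inert. The map $\phi'=\dl^{-1}\phi^{\sigma^2}\dl$ induces $\pi\phi_*\pi^{-1}$. By (A), $\phi'_*$ and $\phi_*$ agree after projection to the quotient of the Jacobian of $Y$ whose differentials are $V_\ell(Y)$. So $\phi'^*=\phi^*$ on $V_\ell(Y)$, and hence on $F(V_\ell(Y))=\C(Y)$. Thus $\phi'=\phi$, and $\phi_*$ commutes with $\pi$ on the whole Tate module. It follows that
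$$T_\ell\phi_*=\sigma\phi_*(1+\ell\pi^{-1})=\phi^\sigma_*T_\ell.$$

The correspondences $D_1=T_\ell\circ\phi$ and $D_2=\phi^\sigma\circ T_\ell$ are effective divisors on $X\times Y$. They have the same bidegree and induce the same map of Jacobians, so they are numerically equivalent. As $D_1$ is the pullback of $T_\ell\subset Y\times Y$ by $\phi\times1$, the Lefschetz formula gives
$$D_1\cdot D_2=\deg\phi\cdot(T_\ell\cdot T_\ell)=2\deg\phi\cdot\big((\ell+1)^2-\Sigma_\ell(Y)\big)<0.$$
The support of $D_2$ is the irreducible curve parametrised by $z\mapsto(z,\phi^\sigma(z/\ell))$. It must therefore be a component of $D_1$, that is, $\phi^\sigma(z/\ell)\in T_\ell(\phi(z))$ for all $z$. The branches of $T_\ell$ are local isometries, so $r_{\phi^\sigma}(z/\ell)=r_\phi(z)$.

The same holds for each conjugate of $\phi$. Choosing $n\ge1$ with $\phi^{\sigma^n}=\phi$, we get $r_\phi(z/\ell^n)=r_\phi(z)$. The group of $X$ and $z\mapsto\ell^nz$ together generate a dense subgroup of $PSL_2(\R)$, because it meets both triangular unipotent subgroups densely. Hence $r_\phi$ is constant.
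\end{proof}

\begin{lemma}\label{ihara}
If $\ell$ does not divide the level of $Y$ and $g(Y)>\tau(\ell)$, then $\Sigma_\ell(Y)>(\ell+1)^2$.
\end{lemma}

\begin{proof}
The operator $\pi$ is induced by a purely inseparable self-map of degree $\ell^2$ of $Y$ modulo $\ell$. So $\pi^k$ has exactly $1+\ell^{2k}-\operatorname{tr}\pi^k$ fixed points. Let $f$ have character $\chi$, and put $x=a_\ell(f)^2/\chi(\ell)=|a_\ell(f)|^2$. On $\rho_f$ the traces of $\pi$ and $\pi^2$ are $x-2\ell$ and $(x-2\ell)^2-2\ell^2$. A fixed point of $\pi$ is fixed by $\pi^2$. Using $x^2\ge2x-1$, we obtain
$$\ell^4-\ell^2\ge\sum\big(x^2-(4\ell+1)x+2\ell^2+2\ell\big)\ge(2\ell^2+2\ell-1)g(Y)-(4\ell-1)\Sigma_\ell(Y).$$
If $g(Y)\ge\tau(\ell)+1$ and $\Sigma_\ell(Y)\le(\ell+1)^2$, the right side exceeds the left by at least $(\ell^2+\ell-2)/2>0$, which is absurd.
\end{proof}

\hd{Modular isomorphisms:}

For $Q\mid N$ with $(Q,N/Q)=1$, let $\Delta^{(Q)}$ be the group obtained from $\Delta$ by inverting the component modulo $Q$ of each element. The Atkin--Lehner matrix $w_Q$ conjugates $\GD$ to $\Gamma_{\Delta^{(Q)}}(N)$.

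\begin{lemma}\label{conj}
If $\gamma\GD\gamma^{-1}=\Gamma_{\Delta'}(N')$ with $\gamma\in SL_2(\R)$, then $N'=N$ and $\Delta'=\Delta^{(Q)}$ for some $Q$.
\end{lemma}

\begin{proof}
The $\Z$-span of $\GD$ is a ring $R$ with basis $1$, $e_1=\sm m000$, $e_2=\sm0100$, $e_3=\sm00N0$, for some $m\mid N$. The form $\operatorname{tr}^2-4\det$ on $R/\Z$ is $m^2x_1^2+4Nx_2x_3$. The matrix of its polar form has cokernel $\Z/2m^2\times(\Z/4N)^2$, so its middle invariant factor is $4N$. This is unchanged by conjugation, so $N'=N$.

Write $\gamma=\sm rstw$. The conjugates of $e_1,e_2,e_3$ are
$$m\begin{pmatrix}rw&-rs\\tw&-st\end{pmatrix},\qquad\begin{pmatrix}-rt&r^2\\-t^2&rt\end{pmatrix},\qquad N\begin{pmatrix}sw&-s^2\\w^2&-sw\end{pmatrix}.$$
They are integral with lower left entry divisible by $N$. So $r^2,w^2,t^2/N,Ns^2$ are integers. The numbers $rw$ and $st$ are rational with integral squares, so they are integers, and they differ by $1$. Hence $r^2$ and $t^2/N$ are coprime. Let $Q$ be the part of $N$ composed of the primes dividing $r^2$, and let $w_Q$ have top row $(Qx,y)$. Replacing $\gamma$ by $Q^{-1/2}w_Q\gamma$ replaces $\Delta'$ by $\Delta'^{(Q)}$ and $r^2$ by $Qx^2r^2+2xyrt+y^2t^2/Q$. This is prime to $N$, since $N\mid(rt)^2$. So we may assume that $(r^2,N)=1$, and must show that $\Delta'=\Delta$.

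The lower right entry of $\gamma\xi\gamma^{-1}$ defines a ring homomorphism $\theta:R\to\Z/N$ with $\theta(\GD)=\Delta'$. The ideal $I=(\theta(e_2),\theta(e_3))$ of $\Z/N$ has square zero, because $e_2^2=e_3^2=0$. So $1+I$ is generated by $\theta(1+e_2)$ and $\theta(1+e_3)$, and lies in $\Delta'$. Also $r^2\theta(e_1)=-mrs\,\theta(e_2)$, so $\theta(e_1)\in I$. Therefore $\theta(\xi)$ is congruent modulo $I$ to the lower right entry of $\xi$, and $\Delta\subset\Delta'$. The two groups have equal covolume, so $\Delta=\Delta'$.
\end{proof}

\section{Reduction to square-free $N$ and $N\le192$}

Call a newform \emph{minimal} if its level divides the level of each of its twists. We take from \cite{LMFDB} that there is a minimal non-CM newform with trivial character at each of the levels
\begin{equation}\label{minimal}
11,\ 14,\ 15,\ 20,\ 24,\ 44,\ 50,\ 54,\ 75,\ 81,\ 98,\ 125,\ 128,\ 169,\ 343.
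\end{equation}
By (A), if two isomorphic curves have levels $N$ and $N'$, a number in (\ref{minimal}) that divides $N$ also divides $N'$.

\begin{lemma}\label{radical}
If $X=\XD$ and $X'=X_{\Delta'}(N')$ are isomorphic and of genus $\ge2$, then $N$ and $N'$ have the same prime divisors.
\end{lemma}

\begin{proof}
Say that a prime $p\mid N$ is \emph{hidden} on $X$ if every non-CM newform on $X$ has a twist of level prime to $p$. Suppose that it is, and write $N=p^rM$ with $p\nmid M$. A newform whose level is exactly divisible by $p$ and whose character is unramified at $p$ is special at $p$. It has no CM and no twist of level prime to $p$. So the $p$-new part of $\Omega(X_0(pM))$ is zero. Its dimension is one less than the number of supersingular points on $X_0(M)$ modulo $p$ \cite[VI.6]{DR73}. By the mass formula, $(p-1)[SL_2(\Z):\Gamma_0(M)]\le12$. The possibilities are
$$p=2,\ M\le11;\qquad p=3,\ M\le5;\qquad p=5,\ M\le2;\qquad p=7,11,13,\ M=1.$$
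Moreover, no multiple of $p$ in (\ref{minimal}) divides $N$. As $g(X)\ge2$, this leaves
\begin{equation}\label{hidden}
N\in\{13,16,18,22,25,27,32,36,49,64\},
\end{equation}
with $p=2$ if $N=22$.

Now suppose that $p\mid N$ and $p\nmid N'$. By (A), $p$ is hidden on $X$. If $N=22$, every newform on $X$ has level $11$. Then $g(X)=2$ and $N'$ is an odd multiple of $11$. But $X_1(11)$ has genus $1$, and $g_0(N')\ge3$ for all the other odd multiples, so this cannot happen.

In the remaining cases $M\le9$. A non-CM newform on $X$ would have a twist of level dividing $M$, and $S_2(\Gamma_1(M))=0$. So all newforms on $X$, and hence on $X'$, have CM. Every prime factor of $N'$ is then hidden on $X'$, so $N'$ is also in the list (\ref{hidden}). By (B1), both levels are among $36,49,64$. The field $\Q(\sqrt{-3})$ occurs on every curve of level $36$ and at neither of the other two levels, and the same holds for $\Q(\sqrt{-7})$ and $49$. So $N=N'$, a contradiction.
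\end{proof}

Let $\ell(N)$ be the least prime not dividing $N$, except that $\ell(N)=3$ when $N$ is a power of $7$. It depends only on the prime divisors of $N$.

\begin{lemma}\label{gen}
Let $g_0(N)\ge2$ and $\ell=\ell(N)$. Then $V_\ell(X_0(N))$ generates. Its subspace $V^0(N)$ already generates, except possibly when $N$ is a power of $7$, $11$ or $19$, or $N=2^a3^b$ with $48\nmid N$.
\end{lemma}

\begin{proof}
Either property passes from a divisor $M$ to $N$. Indeed, the forms $f(z)$ and $f(Nz/M)$ then give a field containing $j(z)$ and $j(Nz)$. So consider the divisors $M$ of $N$ that are minimal, under divisibility, subject to $g_0(M)\ge2$. If one of them has no CM form on $X_0(M)$, we are done.

We have $g_0(M)\le1$ exactly for $M\le21$ and $M=24,25,27,32,36,49$. By (B), the minimal $M$ that carry a CM form are therefore among
$$98,\ 147,\qquad 54,\ 64,\ 72,\ 81,\qquad 121,\ 343,\ 361.$$
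For $98$ and $147$ we have $(g_0,v)=(7,5)$ and $(11,9)$, so $2v-1>g_0$ and $V^0(M)$ generates.

Suppose then that all the minimal divisors of $N$ are among the last seven numbers. If one of $121,343,361$ divides $N$, then $N$ is a prime power, since a second prime $q$ would give another minimal divisor inside $11q$, $49q$ or $19q$. Otherwise the same reasoning with $8q$, $9q$ and $48$ shows that $N=2^a3^b$ and $48\nmid N$.

In these cases only one CM field occurs on $X_0(M)$. It is $\Q(i)$ for $M=64$, when $\ell=3$. It is $\Q(\sqrt{-3})$ for $M=54,72,81$, when $\ell=2$ or $5$. It is $\Q(\sqrt{-7})$ for $M=343$, when $\ell=3$, and it is $\Q(\sqrt{-11})$ or $\Q(\sqrt{-19})$ for $M=121$ or $361$, when $\ell=2$. Each time $\ell$ is inert, so $V_\ell(X_0(M))=\Omega(X_0(M))$, which generates.
\end{proof}

\begin{lemma}\label{list}
Let $u:\XD\to X_{\Delta'}(N')$ be an exceptional isomorphism in genus $\ge2$. Then each of $N,N'$ is square-free or appears in the following table.
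$$\begin{array}{c|c|l}
\ell(N)&\tau(\ell)&N\\\hline
2&6&25,27,45,63,75,81,121\\
3&10&16,20,28,32,40,44,49,50,52,56,\\
&&64,68,76,80,88,92,98,100,128\\
5&21&18,24,36,48,54,72,84,96,108,126,132,144,162,192\\
7&36&60,90,120,150,180
\end{array}$$
\end{lemma}

\begin{proof}
By Lemma \ref{radical}, $\ell=\ell(N)$ equals $\ell(N')$. The composite of $u^{-1}$ with the projection to $X_0(N)$ is exceptional. So $g_0(N)\le\tau(\ell)$ by Lemmas \ref{rigid}, \ref{ihara} and \ref{gen}, and likewise for $N'$.

Now $g_0(N)\ge(N-5\sqrt N-8)/12$ by \cite{CWZ00}. For $\ell=13$ we have $N\ge2310$, so $g_0(N)>171>\tau(13)$. Each further prime multiplies this lower bound by more than $13$, and $\tau(\ell)$ by less than $4$ by Bertrand's postulate. So $\ell\le11$. For $\ell=2,3,5,7,11$ the inequality gives $N\le138,198,354,558,1110$ respectively. The table is what the genus formula leaves among the non-square-free $N$ in these ranges. We have omitted $4,8,9,12$, where $X_1(N)$ has genus $0$.
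\end{proof}

\section{The remaining levels}

In this section $u:X=\XD\to X'=X_{\Delta'}(N')$ is an exceptional isomorphism in genus $\ge2$, and $\ell=\ell(N)$. In the first three cases $N=N'$. The genera of intermediate curves that we quote follow from the usual formula; see \cite{JK07}.

One reduction will be used twice. Let $N=N'$ and $g_0(N)\ge2$. By Lemma \ref{gen}, $F(V_\ell(X))$ contains $\C(X_0(N))$. So it is the function field of an intermediate curve $Z$ between $X$ and $X_0(N)$, and $V_\ell(Z)=V_\ell(X)$ generates on $Z$. Define $Z'$ in the same way. By (A), $u^*V_\ell(X')=V_\ell(X)$. With Lemmas \ref{rigid} and \ref{ihara} we conclude that
\smallskip

\noindent($*$) $u$ induces an exceptional isomorphism $Z\to Z'$, and $g(Z)\le\tau(\ell)$.

\hd{Case 1: $N=N'=50,75,81,98,100,121,128,150$ or $162$}

By (+) and ($*$), $Z\ne X_0(N)$, so $g(Z)\ge2g_0(N)-1$. For the last eight levels this bound is $9,7,13,13,11,17,37,31$, which exceeds $\tau(\ell)$ each time.

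At level $50$ the proper covers of $X_0(50)$ have genus $4,22,48$, so $Z=Z'$ is the curve of genus $4$. Its group is conjugate to $\pm\Gamma(5)\cap\Gamma_0(2)$, which is normalised by $\Gamma_0(2)$ and $w_2$. This gives $120$ modular automorphisms. An automorphism group in genus $g$ has order $84(g-1)$ or at most $48(g-1)$, so $Z$ has no others. Case 1 is therefore impossible.

\hd{Case 2: the other levels $N=N'$ with $g_0(N)\ge2$}

By Lemma \ref{list}, $h(N)\mid24$, so $u^*$ preserves $V^0(N)$ by (\ref{V0}). Unless $N=54,64,72$ or $108$, this space generates $\C(X_0(N))$ by Lemma \ref{gen}. At those four levels, (B2) and (B4) show that $\Omega(X_0(N))$ is the sum of $V^0(N)$ and the whole part of $\Omega(X)$ with CM by $\Q(\sqrt{-3})$, or by $\Q(i)$ for $N=64$. The same holds on $X'$, so $u^*$ preserves $\Omega(X_0(N))$.

Either way, $u$ induces an automorphism of $X_0(N)$. This descent holds for every isomorphism at the levels of Case 2, exceptional or not. As $u$ is exceptional, (+) gives $N=37$, $63$ or $108$.

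\emph{Level $37$.} There are no CM forms, so $Z=X$. Since $g(X)\le6$, the degree of $X$ over $X_0(37)$ is $1$, $2$ or $3$. In degree $2$ the eigenvalues of $T_2$ are $-2,0,\pm2i$ \cite{LMFDB}. So $\Sigma_2=12>9$, and Lemma \ref{rigid} excludes this curve. The same applies to $X'$. Hence $X=X'$ is $X_0(37)$ or $X_{\Delta_{37}}(37)$.

\emph{Level $63$.} A proper cover of $X_0(63)$ has genus $\ge9$, so $Z=X_0(63)$. Every newform on $X$ with non-trivial character therefore has CM by a field in which $2$ splits, and this can only be $\Q(\sqrt{-7})$. By (B3) all of $\Omega(X)$ is invariant under $\Gamma_{\Delta_{63}}(63)$. As $\Omega(X)$ generates, $X=X'$ is $X_0(63)$ or $X_{\Delta_{63}}(63)$.

\emph{Level $108$.} The only double cover of $X_0(108)$ has genus $22$, and the covers of higher degree have genus $\ge28$. So $Z=X_0(108)$. Every newform on $X$ with non-trivial character then has CM by $\Q(i)$, and (B3) gives $g(X)\le14$. Hence $X=X'=X_0(108)$.

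\hd{Case 3: $N=N'$ and $g_0(N)\le1$}

We show that this case is impossible. The curves of genus $\ge2$ at these levels have the following genera.
$$\begin{array}{c|c|c|c|c|c|c}
N&13,16,18&17&19&20&21&24\\\hline
g&2&5&7&3&3,5&3,3,5
\end{array}$$
$$\begin{array}{c|c|c|c|c|c}
N&25&27&32&36&49\\\hline
g&4,12&13&5,17&3,7,17&3,19,69
\end{array}$$
In particular $X=X'$, except perhaps for the two curves of level $24$ and genus $3$.

\emph{Levels $17$, $19$, $27$, $49$, and $X_1(25)$.} Here $V_\ell(X)=\Omega(X)$ by (B). Lemmas \ref{rigid} and \ref{ihara} exclude the curves of genus $7,12,13,19,69$. On $X_1(17)$ the eigenvalues of $T_2$ are $-1$ and the four conjugates of $-1+\zeta_8^2-\zeta_8^3$ \cite{LMFDB}. So $\Sigma_2=13>9$ and Lemma \ref{rigid} applies again. The curve of level $49$ and genus $3$ is $X(7)$, whose $168$ modular automorphisms attain the Hurwitz bound.

\emph{Levels $13$, $16$, $18$.} The diamond and Atkin--Lehner operators generate groups of order $12$, $8$, $12$. In genus $2$ the automorphism group has order $2,4,8,10,12,24$ or $48$. The last two occur only for $y^2=x^6+1$ and $y^2=x^5-x$ \cite{Igu60}. The Jacobians of these two curves have CM elliptic factors, which (B1) rules out.

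\emph{Levels $20$, $24$, $32$, $36$.} Let $E$ be $X_0(N)$ with origin $\infty$, let $f$ be its newform, and put $h=h(N)=2,2,4,6$. The map $z\mapsto z+1/h$ multiplies $f$ by $e^{2\pi i/h}$, and so generates $\mathrm{Aut}(E,\infty)$. By (D), the modular automorphisms that are translations are then transitive on the cusps. So the cusps form a subgroup $C$ of $E$, stable under $\mathrm{Aut}(E,\infty)$.

We have $u^*f=cf$ for some $c$, by (\ref{V0}) at the first two levels and by (A), (B1) and (B2) at the others. The period lattices of $f$ on $X$ and $X'$ coincide, since either $X=X'$ or both are ramified double covers of $E$. So $c$ is a root of unity in $\mathrm{End}(E)\otimes\Q$, and hence lies in $\mathrm{Aut}(E,\infty)$. Thus $u$ induces an automorphism $P\mapsto cP+P_0$ of $E$. It carries the branch locus of $X\to E$ to that of $X'\to E$. There are no elliptic points, so these loci are non-empty subsets of $C$, and $P_0\in C$. Therefore $u$ preserves the cusps, and lifts to the upper half-plane.

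\emph{Level $21$.} In the same way, $u$ induces an automorphism $P\mapsto\pm P+P_0$ of $X_0(21)$ that preserves the branch locus. The cusps are unramified because $21$ is square-free, and an abelian cover cannot have just one branch point. So the branch locus is the pair of elliptic points. At most four maps $\pm P+P_0$ preserve a pair of points, and the Atkin--Lehner group supplies four. So $u$ is modular.

\emph{Level $25$, genus $4$.} The cover $X\to X_0(25)\cong\Prj^1$ is cyclic of degree $5$; let $\delta$ generate its group. Each newform $f$ on $X$ has a character $\chi$ of conductor $25$, so inertia at $5$ acts on $\rho_f$ by $1\oplus\chi$ \cite{Car86}. Two of them can thus be twists only if their characters are equal or inverse. By (A), $\delta+\delta^{-1}$ commutes with $u$ on the Jacobian.

The sum of the graphs of $u\delta u^{-1}$ and $u\delta^{-1}u^{-1}$ is therefore numerically equivalent to the sum of the graphs of $\delta$ and $\delta^{-1}$. As $\delta^2$ has four fixed points, its intersection with the graph of $\delta$ is $-6+4<0$. So $u\delta u^{-1}=\delta^{\pm1}$, and after composing with $w_{25}$ if necessary, $u$ commutes with $\delta$. The branch points are the cusps $a/5$ for $1\le a\le4$. Their local monodromies are the diamond operators of $1+5a$, which are distinct. So the automorphism of $\Prj^1$ induced by $u$ fixes four points, and $u$ is a power of $\delta$.

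\hd{Case 4: $N\ne N'$}

The levels have the same prime divisors, and both satisfy Lemma \ref{list}. Suppose first that $h(N)\nmid24$. For $N=25,49,121$ the only candidate for $N'$ is $5,7,11$, where there is no curve of genus $\ge2$. Otherwise $N$ is divisible by one of $50,75,81,98$, and so is $N'$ by (\ref{minimal}). The table then leaves only $\{N,N'\}=\{50,100\}$, which is excluded by the entry $20$ of (\ref{minimal}).

So $h(N)$ and, by symmetry, $h(N')$ divide $24$. By (\ref{V0}), $v(N)=v(N')$. Using (B4), we find these values for four of the sets of prime divisors.
$$\begin{array}{l|l}
N&v(N)\\\hline
16,32,64,128&0,0,0,4\\
18,24,36,48,54,72,96,108,144,192&0,1,0,3,2,3,7,4,9,15\\
42,84,126&5,11,17\\
30,60,90,120,180&3,7,11,17,23
\end{array}$$
For every other set of primes, the available levels form a chain under divisibility along which $v=g_0$ increases strictly. The levels $16,32,64$ are distinguished by the dimension of the CM part of $\Omega(X)$, which is $0$, $1$ and at least $3$. Level $18$ has no CM forms, while $X_0(36)$ has one. So we may assume that $N=48$ and $N'=72$.

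Put $Y=X_{\Delta_{48}}(48)$, an unramified double cover of $X_0(48)$ of genus $5$. Consider the sum of $V^0$ and the part with CM by $\Q(\sqrt{-3})$. On $X'$ it is $\Omega(X_0(72))$, of dimension $5$. On $X$ it is contained in $\Omega(Y)$ by (B2), so it equals $\Omega(Y)$. Hence $X$ covers $Y$, and $u$ induces an isomorphism $\bar u:Y\to X_0(72)$.

Suppose that $X\ne Y$. The parabolic matrix $\sm{-11}{3}{-48}{13}$ generates $\Gamma_{\Delta_{48}}(48)$ modulo $\pm\Gamma_1(48)$, so $X\to Y$ is branched over a cusp. The cover $X'\to X_0(72)$ is branched only over cusps. So $\bar u$ takes some cusp to a cusp. By (D), every cusp of $X_0(72)$ is fixed by an automorphism of order $3$. So the same is true of a cusp of $Y$ and, by the descent in Case 2, of a cusp of $X_0(48)$. But by (+) and (D) the cusp stabilisers on $X_0(48)$ have order $4$. Therefore $X=Y$ and $X'=X_0(72)$.

\section{Construction of a new automorphism and a new isomorphism}

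\begin{lemma}\label{lift}
Every automorphism of $X_0(63)$ lifts to $X_{\Delta_{63}}(63)$.
\end{lemma}

\begin{proof}
Define a surjective homomorphism
$$\tilde\theta:\Gamma_0(7)/\{\pm1\}\to SL_2(\F_3),\qquad \gamma=\sm abcd\mapsto(\tfrac d7)\,\gamma\bmod3,$$
and let $\theta$ be its composite with the map to $PSL_2(\F_3)\cong A_4$. After the substitution $z\mapsto3z$, the groups of $X_0(63)$ and $X_{\Delta_{63}}(63)$ become $\ker\theta$ and $\ker\tilde\theta$.

The curve $X_0(7)$ has genus $0$, two cusps and two elliptic points of order $3$. The stabilisers of these four points have images of order $3$ under both $\theta$ and $\tilde\theta$. So both maps factor through the cocompact Fuchsian group $\Lambda$ that uniformises $X_0(7)$ with four cone points of order $3$. Their kernels in $\Lambda$ are torsion-free and uniformise the two compact curves, which have genus $5$ and $9$.

By (D), $X_0(63)$ has $24$ modular automorphisms. The covering group $A_4$ has index $2$ among these, and they have index $2$ in the full group by (+). So $A_4$ contains all automorphisms of order $3$. It is generated by them, and is therefore normal. Any automorphism of $X_0(63)$ thus lifts to an automorphism of the universal cover that normalises $\Lambda$. Let $\alpha$ be the resulting automorphism of $\Lambda$. Then $\theta\alpha=\kappa\theta$ for some $\kappa\in\mathrm{Aut}(A_4)=PGL_2(\F_3)$.

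Conjugation by an element of $GL_2(\F_3)$ lifts $\kappa$ to an automorphism $\tilde\kappa$ of $SL_2(\F_3)$. The maps $\tilde\theta\alpha$ and $\tilde\kappa\tilde\theta$ differ by a homomorphism $\Lambda\to\{\pm1\}$. This is trivial, because $\Lambda$ is generated by elements of order $3$. So $\alpha$ preserves $\ker\tilde\theta$, as required.
\end{proof}

\begin{lemma}\label{humbert}
The curves $X_0(72)$ and $X_{\Delta_{48}}(48)$ are both isomorphic to the curve with function field
$$\C\big(\sqrt x,\ \sqrt{x-1},\ \sqrt{x-\zeta},\ \sqrt{x-\zeta^2}\big),\qquad\zeta=e^{2\pi i/3}.$$
\end{lemma}

\begin{proof}
Consider any curve of genus $5$ with a group of automorphisms $P\cong(\Z/2)^4$ that is normalised by an automorphism of order $3$. If the quotient by $P$ has genus $g'$, the Hurwitz formula gives $5-4g'$ branch points. An abelian cover cannot have just one, so the quotient is $\Prj^1$ with five branch points. The curve is then the maximal abelian cover of exponent $2$ unramified outside them. The automorphism of order $3$ acts non-trivially on $\Prj^1$ and permutes the five points. So in a suitable coordinate they are $0,\infty,1,\zeta,\zeta^2$. It now suffices to find such a group $P$ on each of our two curves.

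After $z\mapsto6z$, the group $\Gamma_0(72)$ becomes $\pm\Gamma(3)\cap\Gamma_0(4)\cap\Gamma(2)$. This is normal in $\Gamma_0(2)$, with quotient $A_4\times(\Z/2)^2$. Take for $P$ its Sylow $2$-subgroup.

After $z\mapsto4z$, the group $\Gamma_{\Delta_{48}}(48)$ becomes $\pm(\Gamma(4)\cap\Gamma_1(3))$. This is normal in $\pm\Gamma_1(3)$, with quotient $SL_2(\Z/4)$. The kernel of $SL_2(\Z/4)\to SL_2(\Z/2)$ is a group $P_0\cong(\Z/2)^3$. The Atkin--Lehner matrix $w=\sm3{-2}6{-3}$ normalises $\Gamma_1(3)$ and $\Gamma(4)\cap\Gamma_1(3)$, and $w^2=-3$. As $w\equiv1\bmod2$, it commutes with $P_0$, and its commutators with $SL_2(\Z/4)$ lie in $P_0$. So $P=\langle P_0,w\rangle\cong(\Z/2)^4$ is normalised by $SL_2(\Z/4)$, which has elements of order $3$.
\end{proof}

\begin{theorem}\label{main}
Let $X=\XD$ and $X'=X_{\Delta'}(N')$ have genus $\ge2$. There is an exceptional isomorphism $X\to X'$ if and only if one of the following holds.
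\begin{enumerate}
\item[(i)] $(N,\Delta)=(N',\Delta')$ and $X$ is one of these five curves.
$$\begin{array}{c|ccccc}
X&X_0(37)&X_{\Delta_{37}}(37)&X_0(63)&X_{\Delta_{63}}(63)&X_0(108)\\\hline
g(X)&2&4&5&9&10\\
\#\mathrm{Aut}(X)&4&12&48&96&216
\end{array}$$
For each of them the modular automorphisms have index $2$.
\item[(ii)] $X$ and $X'$ are $X_0(72)$ and $X_{\Delta_{48}}(48)$, in either order.
\end{enumerate}
\end{theorem}

\begin{proof}
The fourth section shows that there are no other possibilities. The five curves in (i) do have exceptional automorphisms, by (+), \cite[Lemma 4.2]{JKS20} and Lemma \ref{lift}. All their automorphisms descend to $X_0(N)$ by Case 2, so the index is $2$ by (+). The modular automorphisms number $2,6,24,48,108$, which gives the orders. The curves in (ii) are isomorphic by Lemma \ref{humbert}, and no isomorphism between them is modular by Lemma \ref{conj}.
\end{proof}

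Combining the theorem with Lemma \ref{conj} gives the isomorphism classes.

\begin{corollary}\label{classes}
Apart from the pair in \textup{(ii)}, two curves $\XD$ and $X_{\Delta'}(N')$ of genus $\ge2$ are isomorphic over $\C$ if and only if $N=N'$ and $\Delta'=\Delta^{(Q)}$ for some $Q\mid N$ with $(Q,N/Q)=1$.
\end{corollary}
\medskip

{\it Remarks:}
\begin{enumerate}
\item The statement (+) was used only for square-free $N$ and for $N\le192$. These levels are covered by Ogg's theorem and by the computations for $N\le200$ in \cite{Har11}. So the proof does not depend on the elimination of larger levels in \cite{KM88}, where Harrison noticed some omissions.
\item Lemma \ref{humbert} makes $X_0(72)$ an unramified double cover of $X_0(48)$, although $48\nmid72$. This map is exceptional, since the ratio of the covolumes is $3/2$. So maps of higher degree between the curves $X_0(N)$ need not be modular, even when neither curve has an exceptional automorphism. Lemmas \ref{rigid} and \ref{ihara} restrict such maps, but we have not classified them. Nor do we treat congruence subgroups outside the family $\GD$, for which many more exceptional automorphisms are known \cite{DLM26}.
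\end{enumerate}

\begin{thebibliography}{LMFDB}

\bibitem[APS26]{APS26} N.~Ad\v zaga, O.~P\u adurariu and F.~Saia, \emph{Unexpected isogenies and isomorphisms between quotients of modular and Shimura curves}, arXiv:2611.36132.

\bibitem[AL78]{AL78} A.~O.~L.~Atkin and W.~Li, \emph{Twists of newforms and pseudo-eigenvalues of $W$-operators}, Invent. Math. \textbf{48} (1978).

\bibitem[BKX13]{BKX13} F.~Bars, A.~Kontogeorgis and X.~Xarles, \emph{Bielliptic and hyperelliptic modular curves $X(N)$ and the group $\mathrm{Aut}(X(N))$}, Acta Arith. \textbf{161} (2013).

\bibitem[Car86]{Car86} H.~Carayol, \emph{Sur les repr\'esentations $l$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986).

\bibitem[CN79]{CN79} J.~H.~Conway and S.~P.~Norton, \emph{Monstrous moonshine}, Bull. London Math. Soc. \textbf{11} (1979).

\bibitem[CWZ00]{CWZ00} J.~A.~Csirik, J.~L.~Wetherell and M.~E.~Zieve, \emph{On the genera of $X_0(N)$}, arXiv:math/0006096.

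\bibitem[DR73]{DR73} P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. \textbf{349}, Springer, 1973.

\bibitem[DS05]{DS05} F.~Diamond and J.~Shurman, \emph{A first course in modular forms}, Springer, 2005.

\bibitem[DLM22]{DLM22} V.~Dose, G.~Lido and P.~Mercuri, \emph{Automorphisms of Cartan modular curves of prime and composite level}, Algebra Number Theory \textbf{16} (2022).

\bibitem[DLM26]{DLM26} V.~Dose, G.~Lido and P.~Mercuri, \emph{Automorphisms of general modular curves}, arXiv:2610.08998.

\bibitem[Elk90]{Elk90} N.~D.~Elkies, \emph{The automorphism group of the modular curve $X_0(63)$}, Compositio Math. \textbf{74} (1990).

\bibitem[Har11]{Har11} M.~Harrison, \emph{A new automorphism of $X_0(108)$}, arXiv:1108.5595.

\bibitem[Igu60]{Igu60} J.~Igusa, \emph{Arithmetic variety of moduli for genus two}, Ann. of Math. \textbf{72} (1960).

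\bibitem[Iha81]{Iha81} Y.~Ihara, \emph{Some remarks on the number of rational points of algebraic curves over finite fields}, J. Fac. Sci. Univ. Tokyo \textbf{28} (1981).

\bibitem[JK07]{JK07} D.~Jeon and C.~H.~Kim, \emph{On the arithmetic of certain modular curves}, Acta Arith. \textbf{130} (2007).

\bibitem[JKS20]{JKS20} D.~Jeon, C.~H.~Kim and A.~Schweizer, \emph{Bielliptic intermediate modular curves}, J. Pure Appl. Algebra \textbf{224} (2020); arXiv:1709.00510.

\bibitem[KM88]{KM88} M.~A.~Kenku and F.~Momose, \emph{Automorphism groups of the modular curves $X_0(N)$}, Compositio Math. \textbf{65} (1988).

\bibitem[LMFDB]{LMFDB} The LMFDB Collaboration, \emph{The $L$-functions and modular forms database}, \texttt{www.lmfdb.org}.

\bibitem[Ogg77]{Ogg77} A.~P.~Ogg, \emph{\"Uber die Automorphismengruppe von $X_0(N)$}, Math. Ann. \textbf{228} (1977).

\bibitem[Rib77]{Rib77} K.~A.~Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, Lecture Notes in Math. \textbf{601}, Springer, 1977.

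\bibitem[Rib80]{Rib80} K.~A.~Ribet, \emph{Twists of modular forms and endomorphisms of abelian varieties}, Math. Ann. \textbf{253} (1980).

\bibitem[Shi71]{Shi71} G.~Shimura, \emph{On elliptic curves with complex multiplication as factors of the Jacobians of modular function fields}, Nagoya Math. J. \textbf{43} (1971).

\end{thebibliography}
\end{document}
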